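\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{addendum}[theorem]{Addendum}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\fC}{\mathfrak C}
\DeclareMathOperator{\lv}{lv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\NS}{NS}

\title{Conics on normal quartic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a singular normal quartic surface with finitely many conics,
irreducible or reducible, has at most $718$ of them. Consequently,
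Degtyarev's bound of $800$ conics and his classification of the quartics with
at least $720$ conics hold without the smoothness hypothesis, for arbitrary
isolated singularities. We also construct a nodal quartic with $536$ conics.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\mathbb C$ throughout.

\subsection{Principal results}
As in \cite{D}, a \emph{conic} on a surface $X\subset\PP^3$ is a reduced
connected curve of degree~$2$, that is, a smooth conic or two distinct lines
that meet. Smooth quartics with $352$, $432$, and $800$ conics were found
in \cite{BB}, \cite{Bauer}, and \cite{D800}, respectively. Degtyarev then
proved, by a large computation in the Niemeier lattices, that the last
example is optimal.

\begin{theorem}[Degtyarev {\cite[Theorem 1.1]{D}}]\label{th.D}
Up to projective equivalence, there are finitely many smooth quartics with at
least $720$ conics. They are:
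\begin{enumerate}
\item the $M_{20}$-quartic $z_0^4+z_1^4+z_2^4+z_3^4+12z_0z_1z_2z_3=0$, with
$800$ conics;
\item a certain $4^2\mathfrak A_4$-quartic, with $736$ conics;
\item a certain $L_2(7)$-quartic, with $728$ conics;
\item Schur's quartic, with $720$ conics.
\end{enumerate}
\end{theorem}

Singular quartics are left open in \cite[\S7.4]{D}, even when all
singularities are simple (rational double points). For lines, the
corresponding question has been studied thoroughly. The bound of $64$ lines on
a smooth quartic \cite{RS} was extended to quartics with simple singularities
by Veniani~\cite{V}, and to all quartics not ruled by lines by
Gonz\'alez-Alonso and Rams~\cite{GR}; sharper bounds for singular quartics are
given in \cite{DR1,DR2}. For conics, no such extension appears to be known.
It does not follow by smoothing the surface, since a smoothing need not
preserve the classes of the curves through the singular points.

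Our principal result removes the smoothness hypothesis.

\begin{theorem}[see \S\ref{proof.main}]\label{th.main}
Let $X\subset\PP^3$ be a normal quartic with finitely many conics. If $X$ is
singular, then it has at most $718$ conics.
\end{theorem}

\begin{corollary}
A normal quartic with finitely many, but at least $720$, conics is one of the
surfaces in Theorem~\ref{th.D}. In particular, it has at most $800$ conics,
with equality only for the $M_{20}$-quartic.\qed
\end{corollary}

The finiteness assumption holds automatically if all singularities are simple.
In general it is needed, as cones show. Non-normal quartics are classically
known to be swept out by lines or conics (see~\cite{Jessop}), and we do not
consider them.

\subsection{Further observations and examples}
Most of Theorem~\ref{th.main} follows from a statement about lattices. The
\emph{norm} of a vector $u$ is $u^2$, and a \emph{root} is a vector of
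norm~$2$.

\begin{theorem}[see \S\ref{proof.lattice}]\label{th.lattice}
Let $L$ be a positive definite integral lattice of rank at most $19$, without
vectors of norm~$1$ and with a nonempty root system~$R$. Then the vectors of
norm~$3$ form at most $718$ orbits under the Weyl group of $R$, unless
$R=\bA_1$ and all these vectors are orthogonal to~$R$.
\end{theorem}

Theorem~\ref{th.D} is used only in the excluded case, where the quartic has a
single node and no conic class meets the exceptional curve. Everything else
is independent of computer enumeration; the only numerical work is
substitution into explicit formulas.

\begin{addendum}[see \S\ref{proof.nonsimple}]\label{ad.nonsimple}
A normal quartic with a non-simple singular point and finitely many conics
has at most $680$ conics.
\end{addendum}

We do not claim that $718$ is sharp for singular quartics. The next example
limits the room for improvement.

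\begin{addendum}[see \S\ref{proof.example}]\label{ad.example}
There is a quartic whose only singularity is one node and which has exactly
$536$ conics, irreducible or reducible.
\end{addendum}

\subsection{Idea of the proof}
Projecting along the polarization turns conics into dominant vectors of
norm~$3$ in a definite lattice; this is a variant of the modified
N\'eron--Severi lattice of \cite[\S2.2]{D}. We treat these vectors as a
spherical code. If the total Milnor number is at least $5$, a weighted form of
the bound of Delsarte, Goethals, and Seidel~\cite{DGS} suffices.

The difficult quartics are those with few singular points. The conics through
a point of type $\bA_j$ give a system of equiangular lines with angle
$\arccos\frac15$. Fix one such conic $C$. The conics that avoid the singular
points and are disjoint from $C$ form nearly a two-distance set, and each pair
at the third distance forces another conic through the singular point. We
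count these pairs in two ways, in the spirit of the relative bound
of~\cite{LS} and the three-point bounds of~\cite{BV}. The resulting inequality,
Proposition~\ref{prop.linked}, is the main new ingredient.

\subsection{Contents of the paper}
In \S\ref{S.lattice} we pass from conics to lattice vectors, and in
\S\ref{S.harmonic} we collect the harmonic estimates. In \S\ref{S.linked} we
prove the main inequality, and in \S\ref{S.roots} we deduce
Theorem~\ref{th.lattice}. The geometric statements are proved in
\S\ref{S.proofs}.

\section{Reduction to a definite lattice}\label{S.lattice}

Let $X$ be a normal quartic, $Y\to X$ its minimal resolution, and $h$ the
pull-back of the plane class. Then $K_Y=-Z$, where $Z$ is an effective
divisor whose support is the preimage of the non-simple singular points.

\subsection{The projected lattice}
Given an integral lattice $S\ni h$ with $h^2=4$, let
\[
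L(S):=\bigl\{\bar x:=x-\tfrac14(x\cdot h)h\bigm|x\in S,\ x\cdot h\in2\Z\bigr\},
\]
with the sign of the form reversed:
$\bar x\cdot\bar y=\frac14(x\cdot h)(y\cdot h)-x\cdot y$. This lattice is
integral. If $S$ is the group of divisors on $Y$ modulo numerical equivalence,
we write $L_X:=L(S)$. By the Hodge index theorem, $L_X$ is positive definite
of rank $\rho(Y)-1$.

Call a conic $C\subset X$ \emph{tame} unless it is a pair of lines meeting at a
non-simple singular point. For a tame conic, let $D_C$ be its strict transform
if the latter is connected. Otherwise, add to the strict transform the shortest
chain of exceptional curves joining its two components. The strict transform
of a line through a simple point has intersection number $1$ with the
fundamental cycle. Hence $D_C$ is a chain of smooth rational curves, and
\begin{equation}\label{eq.square}
D_C^2=-2+Z\cdot D_C\ge-2.
\end{equation}
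Let $u_C:=\bar D_C\in L_X$, so that $u_C\cdot u_{C'}=1-D_C\cdot D_{C'}$.

\begin{lemma}\label{lem.conics}
For a tame conic $C$, one has $D_C\cdot E\ge0$ for each exceptional curve~$E$
and $D_C\cdot D_{C'}\ge0$ for each tame conic $C'\ne C$.
\end{lemma}

\begin{proof}
An exceptional curve $E\subset D_C$ is a $(-2)$-curve with two neighbors in the
chain, so $D_C\cdot E=0$. This proves the first assertion, and also the second
one unless $C$ and $C'$ share a line. Let $\ell$ be the strict transform of
such a line. Then $D_C\cdot\ell=\ell^2+1\ge-1$. The connected curve $D_{C'}$ has
a component that meets $D_C$ and is not contained in it; this component
contributes at least~$1$.
\end{proof}

\subsection{Quartics with simple singularities}\label{s.K3}
We use the following theorem of Saint-Donat~\cite{SD}. A nef class $h$ of
square~$4$ on a $K3$-surface defines a birational morphism onto a quartic if
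and only if there is no class $x$ with $x^2=0$ and $x\cdot h=2$. This quartic
has simple singularities, and the exceptional curves form a basis of the root
system in~$h^\perp$.

Assume that $Z=0$, so that $Y$ is a $K3$-surface and $L_X$ has rank at most
$19$. Since $\NS(Y)$ is even, the vectors of odd norm in $L_X$ are the $\bar x$
with $x\cdot h=2$, and those of even norm are the classes orthogonal to~$h$.
Thus, $L_X$ has no vectors of norm~$1$, and its root system is that of the
singularities of~$X$. Take the negatives of the exceptional curves as simple
roots. Then \eqref{eq.square} and Lemma~\ref{lem.conics} give the following.

\begin{proposition}\label{prop.reduction}
If all singularities of $X$ are simple, then $C\mapsto u_C$ is an injection
from the set of conics to the set of dominant vectors of norm~$3$
in~$L_X$.\qed
\end{proposition}

\section{Harmonic bounds}\label{S.harmonic}

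Let $2\le n\le19$. For $x\in\R^n$, denote by $[x]_d$ the traceless part of the
symmetric tensor $x^{\otimes d}$. With $t=x\cdot y$ and $p=x^2y^2$, one has
\begin{equation}\label{eq.zonal}
\begin{gathered}
\langle[x]_2,[y]_2\rangle=t^2-\frac pn,\qquad
\langle[x]_3,[y]_3\rangle=t^3-\frac{3pt}{n+2},\\
\langle[x]_4,[y]_4\rangle=t^4-\frac{6pt^2}{n+4}+\frac{3p^2}{(n+2)(n+4)}.
\end{gathered}
\end{equation}
Hence, for $f(t):=t^4-t^2$,
\begin{equation}\label{eq.f}
f(t)=\langle[x]_4,[y]_4\rangle
+\Bigl(\frac{6p}{n+4}-1\Bigr)\langle[x]_2,[y]_2\rangle
+\frac{3p^2}{n(n+2)}-\frac pn.
\end{equation}
For vectors of norm~$3$ this reads
$f(u\cdot u')=\langle\Psi(u),\Psi(u')\rangle$, where
\[
\Psi(u):=\bigl(\sqrt{c_n},\ \sqrt{w_n}\,[u]_2,\ [u]_4\bigr),\qquad
c_n:=\frac{9(25-n)}{n(n+2)},\qquad w_n:=\frac{50-n}{n+4}.
\]
The next lemma is essentially the bound of \cite{DGS}; for lattices of
minimum~$3$, see also~\cite{MV}.

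\begin{lemma}\label{lem.DGS}
A set of vectors of norm~$3$ in $\R^n$ whose pairwise products are integers not
exceeding $1$ has at most $144/c_n$ elements. For $n=17,16,15,13,12$, this
bound is $646,512,408,260,206$, respectively.
\end{lemma}

\begin{proof}
By \eqref{eq.zonal}, the kernel $t^3-t$ is positive semidefinite on vectors of
norm~$3$. The polynomial $f(t)+3(t^3-t)=(t^3-t)(t+3)$ equals $144$ at $t=3$ and
is nonpositive at $t=1,0,-1,-2,-3$. Summing it over all ordered pairs in a set
of size~$N$ gives $c_nN^2\le144N$.
\end{proof}

Now let $V=-V$ be a set of $N>0$ vectors of norm~$3$, with
$u\cdot u'\in\{0,\pm1\}$ for $u'\ne\pm u$. Denote by $\EE$ the average over
$u\in V$. The $N/2$ vectors $\Psi(u)=\Psi(-u)$ are pairwise orthogonal and have
norm~$72$. Therefore,
\begin{equation}\label{eq.defect}
144/N=c_n+w_n\bigl|\EE[u]_2\bigr|^2+\bigl|\EE[u]_4\bigr|^2,
\end{equation}
and Bessel's inequality gives, for each traceless symmetric matrix $A$,
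\begin{equation}\label{eq.Bessel}
\EE(u^TAu)^2\le\Lambda|A|^2,\qquad\Lambda:=144/(w_nN).
\end{equation}
Here and below, $|A|^2=\tr A^2$.

\section{Linked pairs}\label{S.linked}

In the following definition, $V$ models the conics that avoid the singular
points and $\Omega$ models those through one point of type~$\bA_j$.

\begin{definition}\label{def.linked}
A \emph{linked pair} in $\R^n$ is a pair of finite sets $V=-V$ and
$\Omega=-\Omega$ such that, for all $u,u'\in V$ and $\omega,\omega'\in\Omega$:
\begin{enumerate}
\item $u^2=3$, and $u\cdot u'\in\{0,\pm1\}$ unless $u'=\pm u$;
\item $\omega^2=\frac52$, and $\omega\cdot\omega'=\pm\frac12$ unless
$\omega'=\pm\omega$;
\item $u\cdot\omega\in\{0,\pm1\}$;
\item if $u\cdot\omega=u'\cdot\omega=1$ and $u\cdot u'=-1$, then
$u+u'-\omega\in\Omega$.
\end{enumerate}
\end{definition}

\begin{proposition}[see \S\ref{proof.linked}]\label{prop.linked}
Let $(V,\Omega)$ be a linked pair in $\R^n$, $n\le18$, with $|V|=N$ and
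$|\Omega|=2m$. Then $m\le24n/(25-n)$ and
\[
\begin{aligned}
N+2m&\le718&&\text{if $n=18$ and $m\ge1$},\\
N+4m&\le684&&\text{if $n=17$},\\
N+6m&\le620&&\text{if $n=16$}.
\end{aligned}
\]
\end{proposition}

\subsection{Links}\label{s.links}
The case $m=0$ is covered by Lemma~\ref{lem.DGS}, so let
$\Omega=\{\pm\omega_1,\dots,\pm\omega_m\}$ with $m\ge1$. Put
\[
F:=\sum_i\omega_i\omega_i^T=\frac{5m}{2n}I+F_0,\qquad\tr F_0=0.
\]
Since $|F|^2=6m+m^2/4$, we have
\begin{equation}\label{eq.psi}
|F_0|=m\psi,\qquad\text{where}\quad\psi^2=\frac6m-\frac{25-n}{4n}.
\end{equation}
The inequality $\psi^2\ge0$ is the asserted bound on $m$, that is, the relative
bound of~\cite{LS}. From now on we may assume $N>0$. The nonzero eigenvalues of
$F$ are those of the Gram matrix of the $\omega_i$. Bounding the row sums of
this matrix, or else using \eqref{eq.psi}, we find that they do not exceed
$m\gamma$, where
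\begin{equation}\label{eq.gamma}
\gamma:=\min\Bigl\{\frac12+\frac2m,\ \frac5{2n}+\psi\Bigr\}.
\end{equation}

The \emph{link} of $\omega\in\Omega$ is
$U_\omega:=\{u\in V\mid u\cdot\omega=1\}$. Let $b_\omega$ be the number of
ordered pairs $u,u'\in U_\omega$ with $u\cdot u'=-1$. Then
\begin{equation}\label{eq.link}
\sum_{u,u'\in U_\omega}(u\cdot u')(u\cdot u'-1)=6|U_\omega|+2b_\omega.
\end{equation}
For each pair counted by $b_\omega$, the vector $\omega':=u+u'-\omega$
satisfies
\begin{equation}\label{eq.partner}
\omega'\in\Omega,\qquad\omega\cdot\omega'=-\tfrac12,\qquad
u\cdot\omega'=u'\cdot\omega'=1.
\end{equation}

\subsection{At most three lines}

\begin{lemma}\label{lem.small}
If $n=18$ and $1\le m\le3$, then $N\le712$.
\end{lemma}

\begin{proof}
Fix $\omega\in\Omega$ and let $k:=|U_\omega|$. There are $m-1\le2$ choices for
$\omega'$ in \eqref{eq.partner}. If two distinct unordered pairs $\{u,u'\}$ and
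$\{v,v'\}$ give the same $\omega'$, then $u+u'=v+v'$. Thus
$u\cdot v+u\cdot v'=2$, and likewise for $u'$, so all four products between the
two pairs equal~$1$. The differences $u-u'$ and $v-v'$ are therefore orthogonal.
They lie in the $16$-dimensional space $\{\omega,\omega'\}^\perp$, whence
$b_\omega\le2\cdot2\cdot16=64$.

For $u\in U_\omega$, let $y_u:=u-\frac25\omega\in\omega^\perp\cong\R^{17}$, so
that $y_u\cdot y_{u'}=u\cdot u'-\frac25$. The matrix with entries
$u\cdot u'-\frac12=y_u\cdot y_{u'}-\frac1{10}$ has trace $5k/2$ and at most $17$
positive eigenvalues. By \eqref{eq.link},
\[
\tfrac1{17}(5k/2)^2\le6k+128+k^2/4,\qquad\text{so}\quad k\le67.
\]

Let $V':=V\cap\omega^\perp$ and $N':=|V'|$, so that $N=N'+2k$. By
Lemma~\ref{lem.DGS}, $N'\le646$, and we may assume that $k\ge34$ and $N'>0$.
Working in $\R^{17}$ and averaging over $v\in V'$, put
\[
z':=\bigl(\sqrt{w_{17}}\,\EE[v]_2,\ \EE[v]_4\bigr),\qquad
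z:=\sum_{u\in U_\omega}\Bigl(\frac{43}{35\sqrt{w_{17}}}[y_u]_2,\ [y_u]_4\Bigr).
\]
We have $f(v\cdot y_u)=0$. Hence \eqref{eq.f} with $p=39/5$ gives
$\langle z,z'\rangle=-(0.10625\ldots)k$. By \eqref{eq.zonal},
$|z|^2=\sum_{u,u'}\chi(y_u\cdot y_{u'})$, where
\[
\chi(\tau)=\tau^4-(0.970909\ldots)\tau^2-0.038356\ldots.
\]
At $\tau=\frac{13}5,\frac35,-\frac25,-\frac75$, the function
$\chi(\tau)+0.09\tau+0.204$ is at most $39.54$, $0$, $0$, $2$, respectively.
Since $\sum y_u\cdot y_{u'}\ge0$, we get $|z|^2\le39.54k+128-0.204k^2$.
Now \eqref{eq.defect} and the Cauchy--Schwarz inequality give
\[
\frac{144}{N'}=c_{17}+|z'|^2\ge
\frac{72}{323}+\frac{0.01128\,k^2}{39.54k+128-0.204k^2}.
\]
The right-hand side increases with $k\le67$, and $N'$ is even. For
$k\ge34$, $49$, $58$, $63$, $67$ we obtain $N'\le616$, $598$, $588$, $580$,
$574$, respectively. In all cases $N'+2k\le712$.
\end{proof}

\subsection{The main inequality}
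Put
\begin{gather*}
G:=\EE\,uu^T=\frac3nI+H,\qquad\delta:=|H|,\\
x_i:=\EE(u\cdot\omega_i)^2,\qquad x:=\frac1m\sum_ix_i,\qquad
x_0:=\frac{15}{2n}.
\end{gather*}
Then $H=\EE[u]_2$ and $m(x-x_0)=\langle H,F_0\rangle$. By \eqref{eq.defect} and
\eqref{eq.psi},
\begin{equation}\label{eq.delta}
\delta^2\le\frac{144/N-c_n}{w_n},\qquad x\ge x_0-\delta\psi.
\end{equation}
We also use the constants
\[
\lambda:=\frac{169}{25(n-1)}-\frac6{25},\qquad
a:=\frac4{25}-\frac{26}{25(n-1)}.
\]

\begin{lemma}\label{lem.main}
Let $16\le n\le18$ and $\beta\in\{0,\frac18\}$. Put
\begin{gather*}
\kappa:=\max\bigl\{0,\ \tfrac15(1+8\beta)\gamma-\beta(2x_0-\beta)\bigr\},\\
Q(x):=\lambda x^2+\tfrac2{25}(x-x_0)^2-2\beta ax(x-x_0)
-\kappa\delta^2-2\beta\Lambda\psi\delta.
\end{gather*}
Then
\begin{equation}\label{eq.main}
\tfrac12N\,Q(x)\le10x+\tfrac13m(x^2+\Lambda\psi^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $M_i:=\EE\,(u\cdot\omega_i)^2uu^T$ and $q_i:=|M_i|^2-|G\omega_i|^2$. The
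sums of $1$, $u$, and $uu^T$ over the link of $\omega_i$ are $N/2$ times $x_i$,
$G\omega_i$, and $M_i$, respectively. Hence \eqref{eq.link} becomes
\begin{equation}\label{eq.q}
\tfrac14N^2q_i=3Nx_i+2b_{\omega_i}.
\end{equation}
We estimate the mean $q$ of the $q_i$ from above and from below.

\emph{The upper bound.}
For $u\in V$, let $\Omega_u:=\{\omega\in\Omega\mid u\cdot\omega=1\}$. Its size is
\[
d=d(u)=u^TFu=mx_0+u^TF_0u.
\]
Let $b(u)$ be the number of ordered pairs in $\Omega_u$ with product
$-\frac12$. The sum of the elements of $\Omega_u$ has norm $2d+d^2/2-b(u)$, and
its product with $u$ is~$d$. So this norm is at least $d^2/3$, and
$b(u)\le2d+d^2/6$. The map $(\omega,u,u')\mapsto(u,\omega,\omega')$ given by
\eqref{eq.partner} is injective. Therefore,
\[
2\sum_ib_{\omega_i}=\sum_{\omega\in\Omega}b_\omega\le\sum_{u\in V}b(u)
\le N\,\EE(2d+d^2/6).
\]
We have $\EE d=mx$, and the variance of $d$ is at most $\Lambda m^2\psi^2$ by
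\eqref{eq.Bessel}. Summing \eqref{eq.q}, we find that $\frac12Nq$ does not exceed
the right-hand side of~\eqref{eq.main}.

\emph{The lower bound.}
It remains to show that $q\ge Q(x)$. Write
$G\omega_i=\frac25x_i\omega_i+g_i$ with $g_i\perp\omega_i$. Then
$H\omega_i=\frac25(x_i-x_0)\omega_i+g_i$. Since
$\sum|H\omega_i|^2=\tr(H^2F)\le m\gamma\delta^2$, we have
\begin{equation}\label{eq.g}
\frac1m\sum_i|g_i|^2\le\gamma\delta^2-\frac25(x-x_0)^2.
\end{equation}
As $(u\cdot\omega_i)^3=u\cdot\omega_i$, one has $M_i\omega_i=G\omega_i$; besides,
$\tr M_i=3x_i$. If $\Pi_i$ is the orthogonal projection onto $\omega_i^\perp$,
it follows that
\[
M_i=\frac4{25}x_i\,\omega_i\omega_i^T+\frac25(\omega_ig_i^T+g_i\omega_i^T)
+\frac{13x_i}{5(n-1)}\Pi_i+B_i,
\]
where $B_i\omega_i=0$ and $\tr B_i=0$. The four summands are pairwise
orthogonal, and we compute
\begin{align*}
q_i&=\lambda x_i^2-\tfrac15|g_i|^2+|B_i|^2,\\
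\langle B_i,H\rangle&=\langle M_i,H\rangle-ax_i(x_i-x_0)-\tfrac45|g_i|^2.
\end{align*}
Using $|B_i|^2\ge2\beta\langle B_i,H\rangle-\beta^2\delta^2$, we obtain
\begin{equation}\label{eq.qi}
q_i\ge\lambda x_i^2-2\beta ax_i(x_i-x_0)-\tfrac15(1+8\beta)|g_i|^2
+2\beta\langle M_i,H\rangle-\beta^2\delta^2.
\end{equation}
Finally, $\EE\,u^THu=\delta^2$. So \eqref{eq.Bessel} and the Cauchy--Schwarz
inequality give
\begin{equation}\label{eq.MH}
\frac1m\sum_i\langle M_i,H\rangle
=x_0\delta^2+\frac1m\EE\bigl[(u^TF_0u)(u^THu)\bigr]
\ge x_0\delta^2-\Lambda\psi\delta.
\end{equation}
Average \eqref{eq.qi} over $i$. Its first two terms form a convex function of
$x_i$, because $\lambda>2\beta a$. Together with \eqref{eq.g} and \eqref{eq.MH},
this gives $q\ge Q(x)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop.linked}}\label{proof.linked}
Suppose that one of the three inequalities fails. Since $N$ is even,
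Lemmas~\ref{lem.DGS} and~\ref{lem.small} and the bound on $m$ in
\S\ref{s.links} leave the following possibilities:
\[
\begin{aligned}
n&=18,&\quad4&\le m\le61,&\quad N&\ge720-2m;\\
n&=17,&\quad10&\le m\le51,&\quad N&\ge686-4m;\\
n&=16,&\quad19&\le m\le42,&\quad N&\ge622-6m.
\end{aligned}
\]
We split these ranges into the intervals $m_1\le m\le m_2$ of
Table~\ref{tab.main}. For each interval, let $N_*$ be the above lower bound for
$N$ at $m=m_2$. Let $\Lambda_*$ and $\delta_*$ be the value of $\Lambda$ and the
upper bound \eqref{eq.delta} for $\delta$ at $N=N_*$. Let $\psi_*$ and $\gamma_*$
be the values of \eqref{eq.psi} and \eqref{eq.gamma} at $m=m_1$.

These four numbers bound $\Lambda,\delta,\psi,\gamma$ from above, and
$x\ge x_*:=x_0-\delta_*\psi_*$. The right-hand side of \eqref{eq.main} is
nonnegative. Hence \eqref{eq.main} remains valid when $m$ is replaced by $m_2$
and $N,\Lambda,\delta,\psi,\gamma$ by their starred values.

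\begin{table}[ht]
\caption{The two sides of \eqref{eq.main} at $x=x_*$. The left side is rounded
down and the right side is rounded up.}\label{tab.main}
\begin{tabular}{ccccccccc}
\hline
$n$&$m$&$N_*$&$\beta$&$\delta_*$&$\psi_*$&$x_*$&left&right\\
\hline
18&4&712&0&0.1369&1.1844&0.2546&3.05&2.90\\
&5--7&706&0&0.1411&1.0501&0.2685&3.36&3.22\\
&8--15&690&0&0.1522&0.8079&0.2937&3.90&3.84\\
&16--27&666&0&0.1683&0.5270&0.3279&4.67&4.62\\
&28--38&644&0&0.1828&0.3421&0.3541&5.43&5.36\\
&39--45&630&0&0.1919&0.2380&0.3710&6.01&5.91\\
&46--49&622&0&0.1971&0.1822&0.3807&6.36&6.27\\
&50--53&614&1/8&0.2023&0.1509&0.3861&6.60&6.57\\
&54--57&606&1/8&0.2075&0.1179&0.3922&6.94&6.89\\
&58--61&598&1/8&0.2127&0.0789&0.3999&7.38&7.28\\
\hline
17&10--30&566&0&0.1416&0.6945&0.3428&5.49&5.39\\
&31--43&514&0&0.1909&0.2755&0.3886&6.34&6.25\\
&44--48&494&0&0.2089&0.1368&0.4126&7.07&6.91\\
&49--51&482&0&0.2197&0.0693&0.4260&7.48&7.36\\
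\hline
16&19--33&424&0&0.1853&0.4185&0.3912&6.09&5.99\\
&34--38&394&0&0.2226&0.1893&0.4266&6.90&6.67\\
&39--42&370&1/8&0.2520&0.1150&0.4398&7.21&7.15\\
\hline
\end{tabular}
\end{table}

In every row, the left side minus the right side is a convex quadratic function
of~$x$. Its derivative at $x_*$,
\[
N_*\bigl(\lambda x_*-\tfrac2{25}(x_0-x_*)-\beta a(2x_*-x_0)\bigr)
-10-\tfrac23m_2x_*,
\]
is positive in every row, and the table shows that its value at $x_*$ is
positive too. So it is positive for all $x\ge x_*$, contradicting
Lemma~\ref{lem.main}.\qed

\section{Lattices with roots}\label{S.roots}

Let $L$ and $R$ be as in Theorem~\ref{th.lattice}. Embed $L$ in $\R^{19}$, let
$r$ be the rank of~$R$, and put $n:=19-r=\dim R^\perp$. Let $\fC$ be the set of
dominant vectors of norm~$3$; it meets each orbit once. Put
$V:=\fC\cap R^\perp$.

\subsection{Weights and levels}
For $u\in\fC$, let $u^*\in\fC$ represent the orbit of $-u$. If two vectors
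$u,u'$ of norm~$3$ have product~$2$, then $u-u'$ is a root whose reflection
interchanges them. It follows that
\begin{equation}\label{eq.products}
u\cdot u'\in\{0,\pm1\}\qquad\text{for $u,u'\in\fC$, $u'\ne u,u^*$},
\end{equation}
and that $u\cdot u^*\ne2$. In particular, $|V|\le144/c_n$ by
Lemma~\ref{lem.DGS}.

The \emph{weight} of $u$ is its projection $\mu$ to the span of $R$. We write
$s(u):=\mu^2$ and denote by $\mu^*$ the dual weight, which is the weight of
$u^*$. Since $L$ has no vectors of norm~$1$, we have $|u\cdot e|\le1$ for each
root $e$. Thus, on each component of $R$, the weight is zero or minuscule.
Note that $u+u^*=\mu+\mu^*$. Define the \emph{level}
\[
\lv u:=3+u\cdot u^*=\tfrac12(\mu+\mu^*)^2=\mu\cdot(\mu+\mu^*).
\]
It is additive over the components of $R$ and vanishes exactly on $V$. The
fundamental weight $\varpi_i$ of $\bA_j$ has level $\min\{i,j+1-i\}$, and each of
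the three minuscule weights of $\bD_4$ has level~$2$.

If $\lv u=1$, then $\theta:=\mu+\mu^*$ is the highest root of a component and is
not a fundamental weight. So this component is of type $\bA_j$, with
$\{\mu,\mu^*\}=\{\varpi_1,\varpi_j\}$ and $s(u)=j/(j+1)$.

\begin{lemma}\label{lem.level1}
Let $\theta$ be the highest root of a component $\bA_j$, and put
\[
\Omega_\theta:=\{v-\tfrac12\theta\mid v\in\fC,\ v+v^*=\theta\}.
\]
Then $(V,\Omega_\theta)$ is a linked pair in a space of dimension $n$ if $j=1$
and $n+1$ if $j>1$.
\end{lemma}

\begin{proof}
The space is $R^\perp\oplus\R(\varpi_1-\varpi_j)$. For $\omega=v-\frac12\theta$ we
have $v\cdot\theta=1$, so $\omega^2=\frac52$; also, $-\omega=v^*-\frac12\theta$.
Let $\omega'=v'-\frac12\theta\ne\pm\omega$. By \eqref{eq.products}, both
$v\cdot v'$ and $v^*\cdot v'=1-v\cdot v'$ are at most $1$. Hence
$\omega\cdot\omega'=v\cdot v'-\frac12=\pm\frac12$. Conditions (1) and (3) of
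Definition~\ref{def.linked} also follow from \eqref{eq.products}. In the
situation of condition~(4), the vector $v^*+u+u'\in L$ has norm~$3$ and the same
weight as $v^*$. It therefore belongs to $\fC$, and
$u+u'-\omega\in\Omega_\theta$.
\end{proof}

\begin{lemma}\label{lem.level2}
The number of vectors in $\fC$ of a given weight $\mu$ is at most
\begin{enumerate}
\item $2n$, if the level is $2$ and $\mu=\mu^*$;
\item $2/(\mu^2-1)$, if the level is $2$ and $\mu\ne\mu^*$;
\item $2$ or $1$, according as $\mu=\mu^*$ or not, if the level is at least $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ and $u'\ne u,u^*$ have weight $\mu$. Then
$u\cdot u'+u^*\cdot u'=\lv u$. By \eqref{eq.products}, the level is at most $2$,
which proves~(3). If it equals $2$, then $u\cdot u'=1$, so the projections of
$u,u'$ to $R^\perp$ have norm $3-\mu^2$ and product $1-\mu^2$. In case~(1) we have
$\mu^2=1$, and any two projections are orthogonal or opposite. In case~(2) we
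have $\mu^2>1$, and the sum of $k$ projections has norm
$k\bigl(2-k(\mu^2-1)\bigr)\ge0$.
\end{proof}

\subsection{Large root systems}

\begin{lemma}\label{lem.large}
If $r\ge5$ or $R=4\bA_1$, then $|\fC|\le712$.
\end{lemma}

\begin{proof}
Use the map $\Psi$ of \S\ref{S.harmonic} in $\R^{19}$, where $c_{19}=18/133$. Put
$\nu(u):=144$, $84$, or $72$ according as $\lv u=0$, $\lv u=1$, or $\lv u\ge2$.
By \eqref{eq.products}, the sums of $\Psi$ over the distinct sets $\{u,u^*\}$ are
pairwise orthogonal. The norm of such a sum is $\nu(u)$ times the size of the
set. Bessel's inequality gives, for each vector~$z$,
\begin{equation}\label{eq.weighted}
\sum_{u\in\fC}\langle\Psi(u),z\rangle^2/\nu(u)\le|z|^2.
\end{equation}

If $r\ge7$, take $z=(\sqrt{84/c_{19}},0,0)$. Since $|V|\le206$, we get
\[
|\fC|\le84/c_{19}+\tfrac5{12}|V|<707.
\]

For $4\le r\le6$, we choose $z$ invariant under $O(r)\times O(n)$. The product
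of the projections of $\Psi(u)$ and $\Psi(u')$ to the invariant subspace is the
average of $f(u\cdot gu')$ over this group. With $s=s(u)$, $\bar s=3-s$, and
likewise for $u'$, it equals
\begin{multline*}
\frac{3(ss')^2}{r(r+2)}+\frac{6ss'\bar s\bar s'}{rn}
+\frac{3(\bar s\bar s')^2}{n(n+2)}-\frac{ss'}r-\frac{\bar s\bar s'}n\\
=\frac{18}{133}+\frac{589}{23rn}\,p_1(s)p_1(s')
+\frac{1449}{r(r+2)n(n+2)}\,p_2(s)p_2(s'),
\end{multline*}
where
\[
p_1(s):=s-\frac{3r}{19},\qquad
p_2(s):=s^2-\frac{6(r+2)}{23}s+\frac{3r(r+2)}{161}.
\]
Hence, for each $P=\alpha_0+\alpha_1p_1+\alpha_2p_2$, there is a vector $z$ with
$\langle\Psi(u),z\rangle=P(s(u))$ and
\[
|z|^2=\frac{133}{18}\alpha_0^2+\frac{23rn}{589}\alpha_1^2
+\frac{r(r+2)n(n+2)}{1449}\alpha_2^2.
\]
If $P(s(u))^2\ge\nu(u)$ for all $u\in\fC$, then $|\fC|\le|z|^2$ by
\eqref{eq.weighted}.

For $r=5,6$, take $P=12-\frac92s+\frac32s^2$. Then $P(0)=12$, while $P>9.2$ on
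$[0,\frac67]$ and $P>8.6$ everywhere. As $s(u)\le\frac67$ at level~$1$, the
condition holds. We get $|z|^2<707$ for $r=5$ and $|z|^2<668$ for $r=6$.

For $R=4\bA_1$, we have $s(u)=\frac12\lv u$. Take $P=12-6s+\frac52s^2$. Its values
at $s=0,\frac12,1,\frac32,2$ are $12$, $9.625$, $8.5$, $8.625$, $10$, so the
condition holds again, and $|z|^2<713$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.lattice}}\label{proof.lattice}
By Lemma~\ref{lem.large}, we may assume that $r\le4$ and $R\ne4\bA_1$. We bound
the vectors of level at most $1$ using Lemma~\ref{lem.level1} and
Proposition~\ref{prop.linked}, and the others using Lemma~\ref{lem.level2}.

Let $R=\bA_1$ or $\bA_2$. All vectors have level at most $1$, and
$(V,\Omega_\theta)$ is a linked pair in $\R^{18}$. If
$\Omega_\theta\ne\varnothing$, then $|\fC|\le718$. Otherwise, either $R=\bA_2$
and $|\fC|\le646$, or we are in the excluded case.

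Let $R=2\bA_1$, $\bA_2\oplus\bA_1$, or $3\bA_1$. Apply
Proposition~\ref{prop.linked} to the largest of the sets $\Omega_\theta$, in
dimension $17$, $17$, or $16$, respectively. Adding the higher levels, we obtain
\begin{align*}
2\bA_1:&\quad|\fC|\le684+34=718,\\
\bA_2\oplus\bA_1:&\quad|\fC|\le684+2\cdot12=708,\\
3\bA_1:&\quad|\fC|\le620+3\cdot32+2=718.
\end{align*}

For the remaining root systems it suffices to bound each level separately. In
dimensions $17$, $16$, and $15$, one has $|\Omega_\theta|\le102$, $84$, and $72$,
respectively. Grouping the terms by level, we get
\begin{align*}
\bA_3:&\quad|\fC|\le512+102+32=646,\\
\bA_4:&\quad|\fC|\le408+84+2\cdot10=512,\\
\bD_4:&\quad|\fC|\le408+0+3\cdot30=498,\\
\bA_3\oplus\bA_1:&\quad|\fC|\le408+(84+72)+(30+2\cdot8)+2=612,\\
2\bA_2:&\quad|\fC|\le408+2\cdot84+4\cdot6=600,\\
\bA_2\oplus2\bA_1:&\quad|\fC|\le408+(84+2\cdot72)+(30+4\cdot12)+2=716.
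\end{align*}
This exhausts the root systems of rank at most $4$.\qed

\section{Proofs of the main results}\label{S.proofs}

\subsection{Proof of Theorem~\ref{th.main}}\label{proof.main}
Quartics with a non-simple singular point are covered by
Addendum~\ref{ad.nonsimple}, proved below. Assume that all singularities are
simple. By Proposition~\ref{prop.reduction} and Theorem~\ref{th.lattice}, only
one case remains: $X$ has a single node, with exceptional curve $E$, and every
class $x$ with $x^2=-2$ and $x\cdot h=2$ lies in $S_0:=E^\perp\subset\NS(Y)$.

The lattice $S_0\ni h$ is hyperbolic, primitive in $H^2(Y;\Z)$, and of rank at
most~$19$. It has no $(-2)$-class orthogonal to $h$ and no isotropic class of
degree~$2$. By the surjectivity of the period map~\cite{Huy} and Saint-Donat's
theorem, there are infinitely many projectively distinct smooth quartics with
polarized N\'eron--Severi lattice $S_0\ni h$. On each of them, the conics are in
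bijection with the classes $x$ as above, see \cite[\S2.1]{D}. The list in
Theorem~\ref{th.D} is finite, so there are fewer than $720$ such classes. Their
number is even, because $x\mapsto h-x$ is a free involution. Hence $X$ has at
most $718$ conics.\qed

\subsection{Proof of Addendum~\ref{ad.nonsimple}}\label{proof.nonsimple}
Here $K_Y=-Z\ne0$, so $p_g(Y)=0$. We claim that $\rho(Y)\le14$ and that $X$ has at
most four non-simple points. If $K_Y+h$ is nef, then $K_Y^2\ge-4$. Each
non-simple point contributes at most $-1$ to $K_Y^2$, and Noether's formula gives
$b_2(Y)=10-8q(Y)-K_Y^2\le14$. If $K_Y+h$ is not nef, then by the cone
theorem~\cite{KM} it is negative on a $K_Y$-negative extremal ray. This ray is
not spanned by a $(-1)$-curve, since such a curve would have degree~$0$ and the
resolution is minimal. So $\rho(Y)\le2$, and the claim holds again.

Let $C$ be a tame conic and $D:=D_C$. Suppose that $D^2\ge0$. Then the Hilbert
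scheme of $Y$ has dimension at least $\chi(\mathcal O_D(D))=D^2+1>0$ at~$D$. The
nearby divisors are reduced and connected, so their images in $X$ are conics.
Only finitely many reduced divisors have a given image, so $X$ has infinitely
many conics, contrary to the assumption. Thus $D^2=-2$ or $-1$ by
\eqref{eq.square}, and the vectors $u_C$ are pairwise distinct by
Lemma~\ref{lem.conics}.

The conics with $D^2=-2$ give vectors of norm~$3$ in $\R^{13}$ with pairwise
products at most~$1$. By Lemma~\ref{lem.DGS}, there are at most $260$ of them.
The conics with $D^2=-1$ give roots of $L_X$. No two of these are opposite,
because $Z\cdot D=1$. A simply laced root system of rank at most $13$ has at most
$312$ roots, so there are at most $156$ such conics.

It remains to count the pairs of lines through a non-simple point. In suitable
coordinates $X$ is given by $z_0^2q_2+z_0q_3+q_4=0$, and the lines through the
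point correspond to the common zeros of the ternary forms $q_2,q_3,q_4$. These
forms have no common factor. Moreover, $X$ is not a cone, so $q_2$ or $q_3$ is
nonzero. Intersecting it with a general quartic in the ideal $(q_2,q_3,q_4)$, we
see that there are at most $12$ lines, hence at most $66$ pairs. In total, $X$ has
at most $260+156+4\cdot66=680$ conics.\qed

\subsection{Proof of Addendum~\ref{ad.example}}\label{proof.example}
We modify the description of the $800$ conics in \cite[\S5.3]{D}. Let
$\mathcal G$ be the self-dual binary Golay code of length~$22$ and minimal
weight~$6$. Its $77$ hexads form the Steiner system $S(3,6,22)$; see~\cite{CS}.
Let $e_1,\dots,e_{22}$ be pairwise orthogonal vectors of norm~$2$, and put
\[
\Gamma:=\Bigl\{\tfrac12\sum a_ie_i\Bigm|a\in\Z^{22},\ (a\bmod2)\in\mathcal G\Bigr\}.
\]
This lattice is unimodular. Its nonzero vectors of norm at most $3$ are the roots
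$\pm e_i$ and the vectors $\frac12\sum\pm e_i$ supported on a hexad. Fix a hexad
$o$ containing neither $1$ nor $2$, and put $\eta:=\frac12\sum_{i\in o}e_i$ and
$\sigma:=\frac12\sum_{i=1}^{22}e_i$. The sublattice $\Sigma$ spanned by
$e_1,e_2,\eta,\sigma$ is primitive, since no nonzero codeword is supported in
$\{1,2\}$. Its orthogonal complement $L_0$ has rank $18$ and no roots.

There are $40$ hexads avoiding $1$ and $2$. These are $o$ itself, six hexads
disjoint from~$o$, and $33$ hexads meeting $o$ in two points. So $L_0$ has
$7\cdot20+33\cdot12=536$ vectors of norm~$3$.

The lattice $\Sigma\oplus\bA_1$ embeds primitively in $\Z^7$, with
$e_1,e_2,\eta,\sigma$ and the root of $\bA_1$ sent to the rows of
\[
\begin{pmatrix}
1&1&0&0&0&0&0\\
0&0&1&1&0&0&0\\
0&0&0&0&1&-1&1\\
1&0&1&0&0&0&3\\
0&0&0&0&1&1&0
\end{pmatrix}.
\]
The orthogonal complement $T$ has rank $2$ and the same discriminant bilinear form
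as $L:=L_0\oplus\bA_1$. Gluing $L$ to $T(-1)$, we embed $L$ primitively in the odd
unimodular lattice of signature $(19,2)$. This lattice is isomorphic to
$L(\mathbf L)$, where $\mathbf L\ni h$ is the $K3$-lattice with a vector of
square~$4$. Thus, $L=L(S)$ for a primitive hyperbolic sublattice
$S\subset\mathbf L$ containing~$h$. By the surjectivity of the period map and
\S\ref{s.K3}, there is a quartic $X$ with $L_X\cong L$. Its only singularity is
one node; let $E$ be the exceptional curve.

Each vector of norm~$3$ in $L$ is $\bar x$ for a class $x$ with $x^2=-2$,
$x\cdot h=2$, and $x\cdot E=0$. By Riemann--Roch, $x=C+kE$, where $C$ is an
effective divisor of degree~$2$ not containing $E$. Note that $C$ determines~$x$.
If $C$ were a double line, then $x^2$ would be $-8$ or $-6$. If $C$ consists of
two distinct lines, then $x\cdot E=0$ shows that either both pass through the
node, or $k=0$ and they meet on~$Y$. So the image of $C$ is always a conic, and
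$X$ has at least $536$ conics. Proposition~\ref{prop.reduction} gives the opposite
inequality.\qed

\subsection{Concluding remarks}
The largest finite number of conics on a singular normal quartic lies between
$536$ and $718$; we have not determined it. To lower the upper bound one would
also have to improve the case in \S\ref{proof.main}, which concerns smooth
quartics of Picard rank at most~$19$. The largest configuration of Picard rank
$19$ found in \cite{D} has $608$ conics.

\end{document}
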